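# The Brezis–Van Schaftingen–Yung formula on doubling spaces: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $1<p<\infty$ we determine exactly which doubling metric measure spaces satisfy the Brezis–Van Schaftingen–Yung formula. They are the spaces satisfying a global, single-scale pseudo-Poincaré inequality. This condition can hold when both the Poincaré inequality and the Hajłasz embedding fail. For $p=1$ we show that the criterion is false, and we prove the upper bound under a condition strictly weaker than the Poincaré inequality.

## 1. Introduction

Let $(X,d)$ be a metric space with at least two points. Let $\mu$ be a Borel measure such that $V(x,r)=\mu(B(x,r))$ satisfies $0<V(x,2r)\le C_\mu V(x,r)<\infty$. Completeness is not assumed. Functions are real valued, $\langle f\rangle_B$ is the mean of $f$ over $B$, and $L^1_{\rm loc}$ means integrable on balls.

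Let $\mathcal L$ be the class of functions that are Lipschitz on bounded sets, and $\mathcal L_b$ the subclass with bounded support. For $1\le p<\infty$ put
$$\operatorname{lip}f(x)=\liminf_{r\to0}\sup_{y\in B(x,r)}\frac{|f(x)-f(y)|}{r},\qquad E(f)=\int_X(\operatorname{lip}f)^p\,d\mu,$$
$$\mathcal E(f)=\inf\Big\{\liminf_n E(f_n):\ f_n\in\mathcal L,\ \|f_n-f\|_p\to0\Big\}.$$
For complete $X$, $p>1$ and $f\in L^p$, $\mathcal E(f)$ is the usual Sobolev energy defined by the minimal weak upper gradient [1].

Call $(\alpha,\beta)\ne(0,0)$ *admissible* if $\alpha\beta\ge0$. Put $w(x,r)=r^\alpha V(x,r)^\beta$, and write $w(x,y)$, $V(x,y)$ for the values at $r=d(x,y)>0$. Define
$$N_{\alpha,\beta}(f)=\sup_{\lambda>0}\lambda^p\iint_{|f(x)-f(y)|>\lambda d(x,y)w(x,y)}\frac{w(x,y)^p}{V(x,y)}\,d\mu(x)\,d\mu(y).$$
The pair $(0,1/p)$ gives the functional of Brezis, Van Schaftingen and Yung [6], and $(-1,0)$ gives that of Nguyen [16]. The full Euclidean family is due to Brezis, Seeger, Van Schaftingen and Yung [5].

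### Known results

Dai, Lin, Yang, Yuan and Zhang [9, Theorem 1.2] proved that $N_{0,1/p}(f)\approx E(f)$ if $f$ lies in a class $\mathcal C_c^*$ of regular Lipschitz functions and satisfies a $(q,p)$-Poincaré inequality on all balls. Other exponents on Poincaré spaces were treated in [8, 10]. Han, Xu and Zhu [11] obtained bounds on Lipschitz differentiability spaces.

The strongest result I know is that of Hytönen, Yang, Yuan and Zhao [12, Theorem 1.1]. For complete $X$, $p>1$, and admissible pairs with $\alpha\beta=0$, it gives
$$\|f\|^p_{\dot W^{1,p}}\lesssim N_{\alpha,\beta}(f)\lesssim\|f\|^p_{\dot M^{1,p}}\qquad(f\in L^1_{\rm loc}).$$
Here the Hajłasz seminorm $\|f\|_{\dot M^{1,p}}$ is the infimum of $\|g\|_p$ over all $g\ge0$ such that $|f(x)-f(y)|\le d(x,y)(g(x)+g(y))$ for $x,y$ outside a null set. The formula is therefore known when
$$\|f\|_{\dot M^{1,p}}^p\le CE(f)\qquad(f\in\mathcal L_b).\tag{H}$$
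This includes complete $p$-Poincaré spaces, by Keith and Zhong [13]. For $p=1$, [12] assumes a $1$-Poincaré inequality. The recent refinements [4, 7] also assume Poincaré inequalities. All these hypotheses are only sufficient conditions.

### New results

Consider the *pseudo-Poincaré inequality*
$$\int_X\big\langle|f-f(x)|^p\big\rangle_{B(x,r)}\,d\mu(x)\le Cr^pE(f)\qquad(f\in\mathcal L_b,\ r>0).\tag{PP}$$
It involves one scale at a time and only the total energy. It is related to the weak monotonicity of Korevaar–Schoen energies [3].

For $k\in\mathbb Z$ let
$$D_kf(x)=2^{-k}\big\langle|f-\langle f\rangle_{B(x,2^k)}|\big\rangle_{B(x,2^k)}.$$
We say that the *two-scale inequality* holds if there are $\theta,C,L_0>0$ and constants $C_L$ such that
$$\int_B(D_kf)^p\,d\mu\le C_L\int_{4B}(\operatorname{lip}f)^p\,d\mu+\frac{C2^{-\theta L}}{R^{p}}\int_{4B}|f-\langle f\rangle_{4B}|^p\,d\mu\tag{TS}$$
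for all $f\in\mathcal L$, $k\in\mathbb Z$, integers $L\ge L_0$, and balls $B$ of radius $R=2^{k+L}$.

**Theorem 1.** *Let $1<p<\infty$. The following are quantitatively equivalent.*

- **(a)** *(PP) holds.*
- **(b)** *For some admissible pair with $\beta\ge0$, for instance $(0,1/p)$, one has $N_{\alpha,\beta}(f)\le CE(f)$ for all $f\in\mathcal L_b$.*
- **(c)** *For every admissible pair, $N_{\alpha,\beta}(f)\approx\mathcal E(f)$ for all $f\in L^p$, infinite values included.*
- **(d)** *(TS) holds.*

*If the inequality in (PP) holds for all $f\in\mathcal L$, as it does under a $p$-Poincaré inequality, then (c) holds for all $f\in L^1_{\rm loc}$.*

In particular, the Brezis–Van Schaftingen–Yung inequality and Nguyen's inequality hold on exactly the same doubling spaces. The next theorem shows that Theorem 1 covers spaces not reached by [12].

**Theorem 2.** *For each $1<p<2$ there is a compact doubling space on which (PP), and hence (c), holds but (H) fails.*

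**Theorem 3.** *Let $p=1$.*

- **(i)** *(TS) implies $N_{\alpha,\beta}(f)\lesssim E(f)$ on $\mathcal L_b$ for all admissible $\alpha,\beta\ge0$. Condition (TS) is strictly weaker than the $1$-Poincaré inequality.*
- **(ii)** *There is a complete doubling space satisfying (PP) on which $N_{0,1}(f)\lesssim E(f)$ fails on $\mathcal L_b$.*

The lower bound in (c) is essentially that of [12]; I include a short proof. The new parts are the upper bound under (PP), its converse, the equivalence with (TS), and Theorems 2 and 3. I do not prove the converse from a pair with $\beta<0$, and I do not obtain an exact criterion for $p=1$.

The proof twice averages $n$ modifications of a function to gain a factor $n^{1-p}$. This device is borrowed from Keith and Zhong [13], but their theorem is not used.

## 2. Preliminaries

Constants $c,C$ depend only on $p$, $C_\mu$, the exponents, and the constants in the hypothesis. The symbol $C^n$ is a power of such a constant, while $C_L$ may depend on $L$. Integrals are taken against $\mu$.

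Define $\operatorname{Lip}$ like $\operatorname{lip}$, with $\limsup$. Then $\operatorname{lip}(u+v)\le\operatorname{lip}u+\operatorname{Lip}v$. Put
$$G_kf=\sum_{j\ge0}2^{-j}D_{k-j}f,\qquad P(f)=\sup_k\|D_kf\|_p^p,$$
and note that $G_kf\le2G_{k+1}f$. Doubling gives
$$D_kf(x)\le C^{l-k}D_lf(y)\quad\text{if }k<l\text{ and }B(x,2^k)\subset B(y,2^l).\tag{1}$$
At Lebesgue points, telescoping gives
$$\begin{aligned}|f(x)-\langle f\rangle_{B(x,2^k)}|&\lesssim2^kG_kf(x),\\ |f(x)-f(y)|&\lesssim2^k\big(G_kf(x)+G_kf(y)\big)\quad\text{if }d(x,y)\le2^{k-1}.\end{aligned}\tag{2}$$
By (2), Jensen and Fubini, the inequality (PP) for a given $f$ is equivalent to $P(f)\lesssim E(f)$.

The $p$-Poincaré inequality says that $(D_kf(x))^p\lesssim\langle(\operatorname{lip}f)^p\rangle_{B(x,C2^k)}$. By Fubini it implies (PP) on all of $\mathcal L$, and (TS) without the last term.

**Smoothing.** Let $\rho>0$ be $\frac12$-Lipschitz and bounded away from zero on bounded sets. Let $S_\rho u(x)$ be the mean of $u$ with weight $(\rho(x)-d(x,\cdot))_+$. This weight is $2$-Lipschitz in $x$ and has integral comparable to $\rho(x)V(x,\rho(x))$. Hence $S_\rho u\in\mathcal L$ and, for every constant $a$ and $d(x,y)\le\rho(x)/2$,
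$$|S_\rho u(x)-a|\lesssim\langle|u-a|\rangle_{B(x,\rho(x))},\qquad |S_\rho u(x)-S_\rho u(y)|\lesssim\frac{d(x,y)}{\rho(x)}\langle|u-a|\rangle_{B(x,2\rho(x))}.\tag{3}$$
Write $S_k$ for the case $\rho\equiv2^{k-1}$. Then
$$|S_kf-f|\lesssim2^kG_kf\ \text{ a.e.},\qquad\operatorname{Lip}S_kf\lesssim D_kf.\tag{4}$$

**Lemma 4.** *For $p\ge1$, each of (a) and (b) implies*
$$V(x,r/2)\le(1-c)V(x,r)\qquad\text{for }0<r\le\tfrac12\operatorname{diam}X.\tag{RD}$$

*Proof.* Some point lies at distance at least $0.8r$ from $x$. Suppose no $z$ satisfies $0.7r\le d(x,z)<0.8r$. Then $\mathbf 1_{B(x,0.7r)}\in\mathcal L_b$ has zero energy and is not a.e. constant, which contradicts each of (a) and (b). So such a $z$ exists, and $B(z,r/5)\subset B(x,r)\setminus B(x,r/2)$. Now use doubling. ∎

Assume (RD) for the rest of this section. Iterating it gives $c>0$ with the following property.

**(∗)** If $r\le4\operatorname{diam}X$ and $y,y'\in B(x,r)$, then at least half the measure of $B(x,r)$ consists of points $z$ with $d(y,z)\ge cr$ and $d(y',z)\ge cr$.

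Fix an admissible pair, and let $\pm$ be the sign of $\alpha+\beta$. Let $\mathbb Z_X=\{k:2^k\le4\operatorname{diam}X\}$, and put $w_k=w(\cdot,2^k)$ for $k\in\mathbb Z_X$. If $\mathbb Z_X$ has a largest element $k_0$, put $w_k=2^{\pm(k-k_0)}w_{k_0}$ for $k>k_0$. Doubling and (RD) give
$$C^{-n}\le w_l(y)/w_k(x)\le C^n\quad\text{if }n\ge1,\ |k-l|\le n,\ d(x,y)\le2^{k+n},\tag{5}$$
$$(w_{k+j}/w_k)^{\pm1}\ge c2^{cj}\ \ (j\ge0),\qquad\text{hence}\qquad\Big(\sum_{k\in J}w_k(x)\Big)^p\lesssim\sum_{k\in J}w_k(x)^p\ \ (J\subset\mathbb Z).\tag{6}$$
Define
$$W_I(f)=\sup_{\lambda>0}\lambda^p\sum_{k\in I}\int_{\{D_kf>\lambda w_k\}}w_k^p,\qquad W=W_{\mathbb Z_X}.$$
For a finite interval $I\subset\mathbb Z$, Chebyshev's inequality gives
$$W_I\le|I|\,P,\qquad W_{I+j}\le W_I+|j|\,P.\tag{7}$$

**Lemma 5.** *For $f\in L^1_{\rm loc}$ we have $N_{\alpha,\beta}(f)\lesssim W(f)$. If $p>1$, also $W(f)\lesssim N_{\alpha,\beta}(f)$.*

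*Proof.* The first bound is a telescoping argument as in [9]. Let $x,y$ be Lebesgue points with $2^{k-2}\le d(x,y)<2^{k-1}$ and $|f(x)-f(y)|>\lambda d(x,y)w(x,y)$. Then $k\in\mathbb Z_X$. By (2) there are $j\ge0$ and $z\in\{x,y\}$ with $D_{k-j}f(z)>c\lambda2^{j/2}w_k(z)$. Integrating out the other point, it suffices to bound
$$\sum_{j\ge0}\lambda^p\sum_{k\in\mathbb Z_X}\int_{\{D_{k-j}f>c\lambda2^{j/2}w_k\}}w_k^p.$$
For fixed $j$, split according to $2^m\le w_k/w_{k-j}<2^{m+1}$. By (5) there are $O(j+1)$ values of $m$, and each contributes $O(2^{-jp/2}W(f))$. Summing in $j$ proves the first bound.

For the second, let $\Phi(y,z)=|f(y)-f(z)|/(d(y,z)w(y,z))$. For $k\in\mathbb Z_X$ let $T\Phi(k,x)$ be the mean of $\Phi\mathbf 1_{\{d\ge c2^k\}}$ over $B(x,2^k)^2$. By (∗) and the triangle inequality, $D_kf\lesssim w_k\,T\Phi(k,\cdot)$.

Give $X^2$ the measure $w^pV^{-1}d\mu\,d\mu$, and give $\{k\}\times X$ the measure $w_k^p\,d\mu$. The operator $T$ is bounded on $L^\infty$ and, by Fubini, on $L^1$. By real interpolation it is bounded on $L^{p,\infty}$. ∎

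## 3. Localization: each of (a) and (b) implies (TS)

In this section $p>1$. A *ladder* is a sequence $(\rho_k)_{k\in\mathbb Z}$ of positive $\frac12$-Lipschitz functions, each bounded away from zero on bounded sets, such that $2\rho_k\le\rho_{k+1}\le\kappa\rho_k$ for some constant $\kappa$. Given a ladder, set
$$m_k(f,t;U)=t^p\int_U\rho_k(x)^{-p}\big\langle\mathbf 1_{\{|f-f(x)|>t\}}\big\rangle_{B(x,\rho_k(x))}\,d\mu(x).$$

**Lemma 6.** *If (a) or (b) holds, there is a ladder such that*
$$m_k(f,t;X)\lesssim E(f)\qquad(f\in\mathcal L_b,\ k\in\mathbb Z,\ t>0).\tag{8}$$

*Proof.* Under (a), take $\rho_k=2^k$ and use Chebyshev's inequality.

Assume (b), and let $\Psi(x,r)=r\,w(x,r)$. If $\beta=0$, take $\rho_k=2^k$ again. If $\beta>0$, then $\alpha\ge0$, and we put
$$R_\tau(x)=\sup\{r:\Psi(x,r)\le\tau\},\qquad\kappa=2^{1+\alpha}C_\mu^\beta.$$
Since $\Psi(x,r)\le\Psi(y,r+d(x,y))$, the function $R_\tau$ is $1$-Lipschitz. It is bounded away from zero on bounded sets. Since $\Psi(x,2r)\le\kappa\Psi(x,r)\le\Psi(x,\kappa r)$, we have $2R_\tau\le R_{\kappa\tau}\le\kappa R_\tau$. Thus $\rho_k=\frac12R_{\kappa^k}$ is a ladder, and $\Psi(x,\rho_k(x))\approx\kappa^k$.

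In either case fix $k$ and let $\rho=\min(\rho_k,2\operatorname{diam}X)$. Then $B(x,\rho(x))=B(x,\rho_k(x))$, and $\Psi(x,\rho(x))\approx\tau$ for a number $\tau$ independent of $x$.

If $y\in B(x,\rho(x))$ and $|f(x)-f(y)|>t$, every value $f(z)$ differs by more than $t/2$ from $f(x)$ or from $f(y)$. Average over the points $z$ given by (∗), and integrate out the unused variable. Since $\rho(x)\approx\rho(y)$, this gives
$$m_k(f,t;X)\lesssim\iint_A\frac{t^p\,d\mu(y)\,d\mu(z)}{d(y,z)^pV(y,z)},$$
where $A=\{|f(y)-f(z)|>t/2,\ c\rho(y)\le d(y,z)\le C\rho(y)\}$. On $A$ we have $dw\approx\tau$. With $\lambda=c't/\tau$ and $c'$ small, it follows that $|f(y)-f(z)|>\lambda dw$ and $t/d\approx\lambda w$ on $A$. So the integral is $\lesssim N_{\alpha,\beta}(f)\lesssim E(f)$. ∎

The next lemma shows that the global bound (8) localizes, up to an exponentially small error.

**Lemma 7.** *Assume (8). There is $\eta>0$ with the following property. Let $U$ be a nonempty bounded Borel set and $U_j=\{x:d(x,U)<\rho_j(x)\}$. Then, for $f\in\mathcal L_b$, $k\in\mathbb Z$, $\ell\ge0$ and $t>0$,*
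$$m_k(f,t;U)\lesssim\int_{U_{k+\ell}}(\operatorname{lip}f)^p+2^{-\eta\ell}E(f).$$

*Proof.* The sets $U_j$ are bounded, contain $U$, and increase with $j$. Let $a_j=\sup_tm_j(f,t;U_j)$, so that $a_j\lesssim E(f)$. We claim that for a fixed $j_0$ and every $n\ge1$,
$$a_k\le C\int_{U_{k+j_0+n}}(\operatorname{lip}f)^p+Cn^{-p}\sum_{j\in J}a_j,\qquad J=\{k+j_0+1,\dots,k+j_0+n\},\tag{9}$$
with $C$ independent of $n$. Given this, fix $n$ with $Cn^{1-p}\le\frac12$. Iterating (9) $q$ times yields
$$a_k\le2C\int_{U_{k+q(j_0+n)}}(\operatorname{lip}f)^p+2^{-q}\sup_ja_j,$$
which proves the lemma. We now prove (9).

*Step 1: folding.* Fix $t$ and put $h=t/2$. Choose the values $\varphi(ih)\in\{0,h\}$, $i\in\mathbb Z$, by independent fair coin tosses, and interpolate linearly. Then $\varphi$ is $1$-Lipschitz and $0\le\varphi\le h$. If $|s-s'|>t$, then $\varphi(s)-\varphi(s')=h$ with probability at least $1/16$.

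So we can fix $\varphi$ such that, with $u=\varphi\circ f$, the pairs $(x,y)$ satisfying $u(x)-u(y)=h$ account for at least $1/16$ of $m_k(f,t;U_k)$. Call these pairs *selected*.

*Step 2: a test function.* Let
$$\chi_j=\min\{1,(2-4d(\cdot,U)/\rho_j)_+\},\qquad T(s)=\operatorname{sgn}(s)\,(|s|-h/4)_+,$$
$$F=\frac1n\sum_{j\in J}\chi_j\,T(u-S_{\rho_j}u)\in\mathcal L_b.$$
Suppose $x\in U_k$ and $y\in B(x,\rho_k(x))$. Then $d(y,U)<2\rho_k(x)\le4\rho_k(y)$. So $\chi_j(x)=\chi_j(y)=1$ for $j\in J$ if $j_0\ge4$. By (3), if $j_0$ is large,
$$|S_{\rho_j}u(x)-S_{\rho_j}u(y)|\le Ch2^{-j_0}\le h/4.$$
Since $|T(s)-s|\le h/4$, every selected pair has $F(x)-F(y)\ge h/4$. Therefore
$$m_k(f,t;U_k)\lesssim m_k(F,h/5;X)\lesssim E(F).$$

*Step 3: its energy.* Let $Z_j=U_j\cap\{|u-S_{\rho_j}u|\ge h/4\}$. The $j$th summand of $F$ vanishes near each point outside $Z_j$. On $U_j$ we have $\operatorname{Lip}\chi_j\lesssim1/\rho_j$ and $\operatorname{Lip}S_{\rho_j}u\lesssim h/\rho_j$. Hence
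$$\operatorname{lip}F\le\mathbf 1_{U_{k+j_0+n}}\operatorname{lip}f+\frac{Ch}{n}\sum_{j\in J}\rho_j^{-1}\mathbf 1_{Z_j}.$$
The $\rho_j$ grow geometrically, so $(\sum_j\rho_j^{-1}\mathbf 1_{Z_j})^p\lesssim\sum_j\rho_j^{-p}\mathbf 1_{Z_j}$. Finally, for $x\in Z_j$,
$$\frac h4\le|u(x)-S_{\rho_j}u(x)|\le\frac h8+Ch\big\langle\mathbf 1_{\{|f-f(x)|>h/8\}}\big\rangle_{B(x,\rho_j(x))}.$$
Thus $h^p\int_{Z_j}\rho_j^{-p}\lesssim m_j(f,h/8;U_j)\le a_j$, and (9) follows. ∎

**Proposition 8.** *Inequality (8) implies (TS).*

*Proof.* Let $f\in\mathcal L$ and $r=2^i$, and let $B$ have radius $R=2^Lr$ with $L$ large. Put
$$e=\int_{4B}(\operatorname{lip}f)^p,\qquad \omega=R^{-p}\int_{4B}|f-\langle f\rangle_{4B}|^p.$$
Let $v=\chi\,(f-\langle f\rangle_{4B})$, where $0\le\chi\le1$ is $2/R$-Lipschitz, equals $1$ on $3B$, and vanishes off $\frac72B$. Then $E(v)\lesssim e+\omega$.

Partition $B$ into the sets $\{x\in B:\rho_{k-1}(x)<r\le\rho_k(x)\}$. If $x,x'$ lie in the sets with indices $k<k'$, then
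$$r>\rho_{k'-1}(x')\ge\rho_{k'-1}(x)-R\ge2^{k'-k-1}r-R.$$
So at most $L+2$ of these sets are nonempty.

Let $U$ be one of them, with index $k$, and let $\ell$ be maximal with $\kappa^{\ell+1}\le2^L$. If $y\in U_{k+\ell}$, some $x\in U$ satisfies $d(x,y)<\rho_{k+\ell}(y)$. Then $d(x,y)<2\rho_{k+\ell}(x)\le2R$, so $U_{k+\ell}\subset3B$. Lemma 7 applied to $v$ gives, for some $\eta'>0$,
$$\sup_tm_k(v,t;U)\lesssim\zeta:=e+2^{-\eta'L}\omega.$$

On $U$ we have $\rho_k\approx r$ and $D_if(x)\lesssim r^{-1}\langle|v-v(x)|\rangle_{B(x,\rho_k(x))}$. Averaging in the second variable is bounded on $L^1$ and $L^\infty$, hence on $L^{p,\infty}$. Therefore
$$\sup_{s>0}s^p\mu(U\cap\{D_if>s\})\lesssim\zeta.$$
By (1), $D_if\le C^Ls_0$ on $B$, where $s_0=(\omega/\mu(B))^{1/p}$. Integrating the distribution function between $2^{-L}s_0$ and $C^Ls_0$ gives
$$\int_U(D_if)^p\lesssim2^{-Lp}s_0^p\,\mu(U)+L\zeta.$$
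Summing over $U$,
$$\int_B(D_if)^p\lesssim L^2e+(2^{-Lp}+L^22^{-\eta'L})\,\omega.\qquad∎$$

## 4. Summing over scales

In this section $p\ge1$ and (TS) holds. Write $U[l]=\{x:d(x,U)<2^l\}$.

**Lemma 9.** *For $f,F\in\mathcal L$, Borel sets $U$, and $L\ge L_0+3$,*
$$\int_U(D_kf)^p\le C_L\int_{U[k+L]}\big(\operatorname{lip}F+2^{-k}|f-F|\big)^p+C2^{-\theta L}\int_{U[k+L]}(G_{k+L}f)^p.\tag{10}$$
*Moreover (PP) holds, and hence so does (RD).*

*Proof.* Let $R=2^{k+L-3}$. Cover $U$ by balls $B$ of radius $R$ centred at a maximal $R$-separated subset of $U$. The balls $4B$ have bounded overlap and lie in $U[k+L]$. By (2), $|f-\langle f\rangle_{4B}|\lesssim R\,G_{k+L}f$ on $4B$. Also $D_kf\le D_kF+D_k(f-F)$, and
$$\int_B(D_k(f-F))^p\lesssim2^{-kp}\int_{4B}|f-F|^p.$$
Applying (TS) to $F$ and summing over $B$ gives (10).

If $f\in\mathcal L_b$, then $P(f)<\infty$. Indeed, for $k\le0$ the functions $D_kf$ are uniformly bounded and supported in a fixed bounded set, and for $k>0$ we have $\|D_kf\|_p\lesssim\|f\|_p$. Taking $U=X$ and $F=f$ in (10) gives $P(f)\le C_LE(f)+C2^{-\theta L}P(f)$. Choosing $L$ large proves (PP). ∎

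**Proposition 10.** *Let $(\alpha,\beta)$ be admissible, with $\alpha,\beta\ge0$ if $p=1$. Then*
$$W(f)\lesssim E(f)+P(f)\qquad(f\in\mathcal L).$$

*Proof.* Assume the right side is finite. Fix a finite interval $I\subset\mathbb Z$ and put $\mathcal W=W_I(f)+P(f)$, which is finite by (7). It suffices to prove, for every $\lambda>0$, that
$$\lambda^p\sum_{k\in I}\int_{\{D_kf>\lambda w_k\}}w_k^p\le CE(f)+\tfrac12\mathcal W,\tag{11}$$
with $C$ independent of $I$. We will choose a large integer $L$, and then a large integer $M$. Sums over $k$ and $l$ run over $I$.

*Step 1: discarding large oscillations.* For $k\in I$ let
$$U_k=\{D_kf>\lambda w_k\}\cap\{D_{k+L+3}f\le2^{bL}\lambda w_{k+L+3}\}.$$
By (5) and (7), the points violating the second condition contribute at most $C^L2^{-bLp}\mathcal W$ to (11). Fix $b$, independent of $L$, so that this is at most $2^{-L}\mathcal W$. It remains to estimate
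$$\Sigma:=\lambda^p\sum_k\int_{U_k}w_k^p.$$

Put $\widetilde U_k=U_k[k+L+2]$. By (1) and (5), on $\widetilde U_k$ we have
$$D_{k+L+3}f>C^{-L}\lambda w_{k+L+3},\qquad D_{k+L-j}f\le C^{j+L}\lambda w_{k+L-j}\quad(j\ge0).\tag{12}$$
The first inequality, with (5) and (7), gives
$$\lambda^p\sum_k\int_{\widetilde U_k}w_k^p\le C^L\mathcal W.\tag{13}$$

*Step 2: a bound polynomial in $L$.* Let $H_k=\mathbf 1_{\widetilde U_k}G_{k+L}f$ and $\Theta=\sum_kH_k$. We claim that
$$\|\Theta\|_p^p\lesssim L^{2p}\,\mathcal W.\tag{14}$$
Fix $j\ge0$ and write $i=k+L-j$. Let $q=b'(j+L)$, with $b'$ a large integer constant. By (12), on $\widetilde U_k$,
$$D_if\le2^{-q}\lambda w_i+\sum_{|m|\le q}2^{m+1}\lambda w_i\,\mathbf 1_{\{D_if>2^m\lambda w_i\}}.$$
Multiply by $\mathbf 1_{\widetilde U_k}$ and sum in $k$. By (5), (6) and (13), the first term gives a function of $L^p$ norm at most $\mathcal W^{1/p}$, if $b'$ is large. By (6) and (7), each value of $m$ gives a function of norm
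$$\lesssim W_{I+L-j}(f)^{1/p}\lesssim((j+L)\mathcal W)^{1/p}.$$
Hence $\|\Theta\|_p\lesssim\sum_j2^{-j}(j+L)^2\,\mathcal W^{1/p}$, which proves (14).

*Step 3: the case $p>1$.* Using (10) with $F=f$ could count the same energy at arbitrarily many scales. To avoid this, we smooth $f$ by a fraction $1/M$ near each finer set $U_l$.

Let $\chi_k=\min\{1,(2-2^{-k-L}d(\cdot,U_k))_+\}$, with $\chi_k=0$ if $U_k$ is empty. This function is $2^{-k}$-Lipschitz, equals $1$ on $U_k[k+L]$, and vanishes near each point outside $\widetilde U_k$. For $l<k$ define
$$n_k=\sum_{i\in I,\ i<k}\chi_i,\qquad n_{l,k}=\sum_{l<i<k}\chi_i,\qquad c_{l,k}=\min\Big\{1,\frac{n_{l,k}+\chi_l}{M}\Big\}-\min\Big\{1,\frac{n_{l,k}}M\Big\}.$$
These coefficients have the following properties:

- $0\le c_{l,k}\le1/M$, and $\sum_{l<k}c_{l,k}=\min\{1,n_k/M\}$;
- $c_{l,k}$ is $C2^{-l}/M$-Lipschitz;
- $c_{l,k}$ vanishes near each point outside $\widetilde U_l\cap\{n_{l,k}\le M\}$.

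Set $F_k=f+\sum_{l<k}c_{l,k}(S_lf-f)\in\mathcal L$. Then
$$\begin{aligned}F_k(y)-F_k(x)={}&\Big(1-\sum_{l<k}c_{l,k}(x)\Big)(f(y)-f(x))+\sum_{l<k}c_{l,k}(x)\big(S_lf(y)-S_lf(x)\big)\\&+\sum_{l<k}\big(c_{l,k}(y)-c_{l,k}(x)\big)\big(S_lf(y)-f(y)\big).\end{aligned}$$
By (4) and $G_lf\le2^LG_{l+L}f$,
$$\operatorname{lip}F_k+2^{-k}|f-F_k|\le\mathbf 1_{\{n_k<M\}}\operatorname{lip}f+\frac{C_L}M\sum_{l<k}\mathbf 1_{\{n_{l,k}\le M\}}H_l.$$

Fix $x$ and consider only the indices $k$ with $\chi_k(x)=1$. At most $M$ of them satisfy $n_k(x)<M$. For each $l$, at most $M+1$ of them satisfy $k>l$ and $n_{l,k}(x)\le M$. Consequently
$$\sum_{k:\,\chi_k=1}\Big(\sum_{l<k}\mathbf 1_{\{n_{l,k}\le M\}}H_l\Big)^p\le\Theta^{p-1}\sum_l(M+1)H_l=(M+1)\,\Theta^p.$$
Apply (10) to $U_k$ and $F_k$, sum in $k$, and use $\sum_kH_k^p\le\Theta^p$ and (14). This gives
$$\Sigma\le\sum_k\int_{U_k}(D_kf)^p\le C_LM\,E(f)+\big(C_LM^{1-p}+CL^{2p}2^{-\theta L}\big)\mathcal W.$$
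Choosing first $L$ and then $M$ large proves (11).

*Step 4: the case $p=1$, $\alpha,\beta\ge0$.* Let $U_k'=U_k\setminus\bigcup_{l\ge k+M}\widetilde U_l$. By (6) and (13), the removed points contribute to $\Sigma$ at most
$$\lambda\sum_l\int_{\widetilde U_l}\sum_{k\le l-M}w_k\le C_L2^{-cM}\mathcal W.$$
The sets $U'_k[k+L]$ and $U'_l[l+L]$ are disjoint when $l\ge k+M$. So (10), applied to $U_k'$ with $F=f$, and (14) give
$$\Sigma\le C_LM\,E(f)+\big(C_L2^{-cM}+CL^22^{-\theta L}\big)\mathcal W.$$
Again (11) follows. ∎

## 5. Proof of Theorem 1

Section 3 shows that (a) and (b) each imply (d). Lemma 9 shows that (d) implies (a). Since $\mathcal E\le E$ on $\mathcal L_b$, (c) implies (b). It remains to prove (c) from (a) and (d).

**Upper bound.** Lemma 5, Proposition 10 and (PP) give $N_{\alpha,\beta}\lesssim E$ on $\mathcal L_b$. By Fatou's lemma, $N_{\alpha,\beta}$ is lower semicontinuous under a.e. convergence.

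Let $f\in L^p$, and let $f_n\in\mathcal L$ converge to $f$ in $L^p$. Put $\tilde f_n=(1-d(\cdot,B(x_0,n))/n)_+\,f_n\in\mathcal L_b$. Then $\tilde f_n\to f$ in $L^p$ and $\operatorname{lip}\tilde f_n\le\operatorname{lip}f_n+|f_n|/n$. Passing to a subsequence gives $N_{\alpha,\beta}(f)\lesssim\mathcal E(f)$.

If (PP) holds on all of $\mathcal L$, no cutoff is needed, and the argument applies to every $f\in L^1_{\rm loc}$.

**Lower bound.** This is a discrete version of the argument in [5, 12, 18]. Let $f\in L^1_{\rm loc}$. By Lemma 5 it suffices to prove $\mathcal E(f)\lesssim W(f)$, and we may assume $W(f)<\infty$.

Let $A$ be a bounded Borel set, let $n$ be large depending on $A$ and $f$, and let $-2n\le k<-n$. By (1) and (5), $D_kf\le C^n$ and $C^{-n}\le w_k\le C^n$ on $A$. So on $A\cap\{D_kf>2^{-n}\}$ the ratio $D_kf/w_k$ lies in one of $Cn$ dyadic intervals, and
$$\sum_{-2n\le k<-n}\int_A(D_kf)^p\le n2^{-np}\mu(A)+Cn\,W(f).$$
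This has two consequences. First,
$$e(A):=\liminf_n\frac1n\sum_{-2n\le k<-n}\int_A(D_kf)^p\le CW(f).$$
Second, $\int_A(D_kf)^p=O(|k|)$ as $k\to-\infty$, so $\|S_kf-f\|_{L^p(A)}\to0$ by (4).

For $i\ge0$ let $\phi_i=(1-|d(x_0,\cdot)-i|)_+$ and $A_i=\{|d(x_0,\cdot)-i|\le1\}$. The $\phi_i$ sum to $1$. The $A_i$ have overlap at most $3$, so $\sum_ie(A_i)\lesssim W(f)$ by superadditivity of $\liminf$. Given $\varepsilon>0$, choose $k_i$ with
$$\int_{A_i}\big((D_{k_i}f)^p+|S_{k_i}f-f|^p\big)\le e(A_i)+\varepsilon2^{-i},\qquad\int_{A_i}|S_{k_i}f-f|^p\le\varepsilon2^{-i}.$$
The function $F=\sum_i\phi_iS_{k_i}f\in\mathcal L$ satisfies $\|F-f\|_p^p\lesssim\varepsilon$ and
$$\operatorname{lip}F\lesssim\sum_i\mathbf 1_{A_i}\big(D_{k_i}f+|S_{k_i}f-f|\big).$$
Thus $E(F)\lesssim W(f)+\varepsilon$. Let $\varepsilon\to0$. ∎

## 6. Examples: proofs of Theorems 2 and 3

The construction is inspired by Laakso spaces [14] and by the shortcut spaces of [2, 15].

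Let $Y$ be $\mathbb R^2$ or $\mathbb R^2/\mathbb Z^2$, with an absolutely continuous doubling measure $\nu$ supporting a $1$-Poincaré inequality. Let $\delta_n:Y\to[0,\infty)$ be $1$-Lipschitz functions, either finitely many or tending uniformly to zero. Let $\mathbb P$ be the law of independent fair signs $a=(a_n)$. Give
$$X=\{(x,(a_n\delta_n(x))_n)\}\subset Y\times\ell^\infty$$
the maximum metric and the image $\mu$ of $\nu\otimes\mathbb P$. The space $X$ is complete, and it is compact if $Y$ is. We denote its points by $(x,a)$. Each map $x\mapsto(x,a)$ is isometric, so $|\nabla f|\le\operatorname{lip}f$ a.e., where $\nabla$ acts on $x$.

The box
$$Q=\{(y,b):|x-y|<r,\ b_n=a_n\text{ whenever }\delta_n(x)\ge r\}$$
lies between the preimages of $B((x,a),r)$ and $B((x,a),4r)$. Its measure is $\nu(B(x,r))\,2^{-\#\{n:\delta_n(x)\ge r\}}$. Hence $\mu$ is doubling provided that
$$\sup_{x,r}\#\{n:r\le\delta_n(x)<2r\}<\infty.\tag{15}$$

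Let $\Delta_nf(x,a)=f(x,a)-f(x,a^{(n)})$, where $a^{(n)}$ is $a$ with its $n$th sign flipped. Given (15), (PP) follows from
$$\int_Y\Big(\sum_{n:\,\delta_n(x)<r}\|\Delta_nf(x,\cdot)\|_{L^p(\mathbb P)}\Big)^pd\nu(x)\lesssim r^p\|\nabla f\|_p^p.\tag{16}$$
To see this, replace the balls by the boxes $Q$, and pass from $(x,a)$ to $(y,b)$ through $(x,b)$. The second step is controlled by (PP) on $Y$, since $b$ also has law $\mathbb P$. For the first step, condition on the set of flipped signs, which is independent of $a$. Then flip them one at a time and use Minkowski's inequality.

### Proof of Theorem 2

Fix $\sigma\in(p,2)$, and take $Y=\mathbb R^2/\mathbb Z^2$ with Lebesgue measure. Let $\Gamma=\mathbb Z\times(\mathcal C+\mathbb Z)$, where $\mathcal C\subset[0,1]$ is the symmetric self-similar Cantor set of dimension $2-\sigma$. The $r$-neighbourhood $\Gamma_r$ satisfies
$$|\Gamma_r\cap B(x,s)|\lesssim(r/s)^\sigma s^2,\qquad|\Gamma_r\cap[0,1]^2|\approx r^\sigma\qquad(0<r\le s\le1).\tag{17}$$
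Let $\varepsilon_n=n^{-1/\sigma}/10$. Choose powers of two $\ell_n$ with $\ell_1=1$ and $\ell_{n+1}\le\varepsilon_n\ell_n$. Put
$$\psi_n(x)=\operatorname{dist}\big(x_1,\ell_n(\mathbb Z+\tfrac12)\big),\qquad\delta_n=\min\{\psi_n,\ \varepsilon_n\ell_n+\operatorname{dist}(\cdot,\ell_n\Gamma)\}.$$

*Doubling.* For $n<n'$ we have $\psi_n+\psi_{n'}\ge\ell_{n'}/2$. So the sets $\{\psi_n<r\}$ with $\ell_n\ge4r$ are disjoint. Also, at most one $n$ satisfies $\varepsilon_n\ell_n<r\le\ell_n$. Thus, at each $x$, at most two indices with $\ell_n\ge4r$ satisfy $\delta_n(x)<r$. Since $\delta_n\le\ell_n$, (15) follows.

*Proof of (16).* The function $\Delta_nf$ vanishes on $\{\psi_n=0\}$. Integrating in $x_1$ gives
$$\|\Delta_nf\|_p\lesssim\ell_n\|\nabla f\|_p,\qquad\|\mathbf 1_{\{\psi_n<r\}}\Delta_nf\|_p\lesssim r\|\mathbf 1_{\{\psi_n<r\}}\nabla f\|_p.$$
The first bound, summed geometrically, handles all $n$ with $\ell_n<4r$. The second handles the disjoint sets $\{\psi_n<r\}$ with $\ell_n\ge4r$.

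There remains at most one $n$, on the set $Z=\{\operatorname{dist}(\cdot,\ell_n\Gamma)<r\}$. Let $\mathsf A_s$ denote averaging of periodic functions over discs of radius $s$. By Jensen, Fubini and (17),
$$\|\mathbf 1_Z\mathsf A_sv\|_p\lesssim\min\{1,(r/s)^{\sigma/p}\}\,\|v\|_p\qquad(s\le\ell_n).$$
For $u=\Delta_nf(\cdot,a)$, telescoping gives
$$|u|\lesssim\mathsf A_{\ell_n}|u|+\sum_{s=2^{-j}\ell_n,\ j\ge0}s\,\mathsf A_s|\nabla u|.$$
Since $\sigma>p$, these estimates yield $\|\mathbf 1_Z\Delta_nf\|_p\lesssim r\|\nabla f\|_p$. So (PP) holds.

*Failure of (H).* Let
$$f_K(x,a)=K^{-1/2}\sum_{K\le n<2K}a_n\psi_n(x).$$
Since $\psi_n\le\delta_n/\varepsilon_n$, this is a well-defined Lipschitz function on $X$. Almost everywhere, $\operatorname{lip}f_K=K^{-1/2}|\sum_na_n\partial_1\psi_n|$. This function has $L^2$ norm $1$, so $E(f_K)\le1$.

Let $Z_n=\{\operatorname{dist}(\cdot,\ell_n\Gamma)<\varepsilon_n\ell_n\}$ for $K\le n<2K$. On $Z_n$ we have $\psi_n\ge\ell_n/4$ and $\delta_n\le2\varepsilon_n\ell_n$. So every Hajłasz gradient $g$ of $f_K$ satisfies
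$$g(x,a)+g(x,a^{(n)})\gtrsim K^{1/\sigma-1/2}\quad\text{for a.e. }(x,a)\text{ with }x\in Z_n.$$
By (17), $|Z_n|\approx1/K$. For $n<n'$ we have $|Z_n\cap Z_{n'}|\lesssim K^{-2}$. Indeed, $Z_{n'}$ is $\ell_{n'}$-periodic, and the squares of the $\ell_{n'}$-grid that meet $Z_n$ have total area $O(1/K)$. Cauchy–Schwarz now gives $|\bigcup_nZ_n|\gtrsim1$. Therefore
$$\|f_K\|_{\dot M^{1,p}}\gtrsim K^{1/\sigma-1/2}\to\infty.\qquad∎$$

### Proof of Theorem 3(i)

The inequality follows from Lemmas 5 and 9 and Proposition 10. We saw in Section 2 that the $1$-Poincaré inequality implies (TS).

For strictness, take $Y=\mathbb R^2$ with Lebesgue measure and the single function $\delta_1(x)=|x|$. Then $X$ is a double cone with vertex $o$. The functions $a_1\min\{1,|x|/\varepsilon\}$ have energy $O(\varepsilon)$, so the $1$-Poincaré inequality fails.

To check (TS), let $r=2^k$. For $|x|\ge r$, the ball $B((x,a),r)$ is a Euclidean disc and the usual Poincaré inequality applies. The other points matter only if $B$ meets $B(o,r)$, and then $B(o,R)\subset4B$. They contribute at most $Cr^{-1}\int_{B(o,2r)}|u|$, where $u=f-\langle f\rangle_{4B}$. On each sheet, the planar Sobolev–Poincaré inequality and Cauchy–Schwarz give
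$$\frac1r\int_{|x|<2r}|u|\lesssim\int_{|x|<R}|\nabla u|+\frac r{R^2}\int_{|x|<R}|u|.$$
So (TS) holds with $\theta=1$. ∎

### Proof of Theorem 3(ii)

Take $Y=\mathbb R^2$ and $d\nu=|x|^{-1}dx$, which is $ds\,d\vartheta$ in polar coordinates. This is an $A_1$ weight, so it is doubling and supports a $1$-Poincaré inequality (see [17]).

Form a sequence $(\ell_i)$ by concatenating, for $K=1,2,\dots$, the blocks $(s_K8^{3^{K-j}})_{j=0}^K$. Choose $s_K>0$ so small that $\ell_1\le1$ and $\ell_{i+1}\le\ell_i/64$ throughout. The $K$th block supplies $K$ indices $i$ with $\ell_{i+1}\ge s_K$ and
$$\ell_{i+1}^3/\ell_i=s_K^2.\tag{18}$$
Use the single function
$$\delta_1(x)=\inf_i\big(\big||x|-\ell_i\big|+\ell_{i+1}\big),$$
which is positive off the origin.

*(PP) holds.* If $\delta_1(x)<r$, then $||x|-\ell_i|<r$ for some $i$ with $\ell_{i+1}<r$. All indices with $\ell_{i+1}<r$, except the smallest, also have $\ell_i<r$. So the radii of the points of $\{\delta_1<r\}$ form a set of length at most $4r$. For compactly supported Lipschitz $u$ and every $s$,
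$$\int|u(s,\vartheta)|\,d\vartheta\le\int|\nabla u|\,d\nu.$$
Applying this to $u=\Delta_1f$ proves (16).

*The weak-type bound fails.* Let $f(x,-1)=0$ and $f(x,1)=\varphi(|x|)$. Here $\varphi=0$ on $[0,s_K/2]\cup[3,\infty)$, $\varphi=1$ on $[s_K,2]$, and $\varphi$ is linear in between. Then $f\in\mathcal L_b$ and $E(f)=2\pi$.

For each of the $K$ indices in (18), consider the pairs $(x,-1),(y,1)$ with
$$\big||x|-\ell_i\big|<\ell_{i+1},\qquad|x-y|<\ell_{i+1}.$$
For these pairs the values of $f$ differ by $1$, while $d\le5\ell_{i+1}$ and $V\lesssim\ell_{i+1}^2/\ell_i$. Hence $d\cdot V\le Cs_K^2$. The $K$ sets of pairs are disjoint, and each has measure $\approx\ell_{i+1}^3/\ell_i=s_K^2$. Taking $\lambda=(2Cs_K^2)^{-1}$ gives $N_{0,1}(f)\gtrsim K$, and $K$ is arbitrary. ∎
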